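\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Projective reconstruction for arbitrary camera configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all configurations of linear projections with a given multiview variety, in any characteristic and with no assumption of general position. When there are finitely many, every ambiguity is assembled from Gale duality, the standard Cremona transformation, and reordering the sides of a polygon. This removes the genericity hypothesis from the reconstruction theorems of Hartley--Schaffalitzky and Ito--Miura--Ueda.
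\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Fix an algebraically closed field $\kk$ of any characteristic and vector spaces $W_1,\dots,W_r$ with $\dim W_i=m_i+1\ge 2$. A \emph{configuration} is a sequence $\bs=(s_1,\dots,s_r)$ of surjective linear maps $s_i\colon V\to W_i$ with $\bigcap_i\ker s_i=0$. The last condition can always be achieved by passing to a quotient of $V$. Put $n\coloneqq\dim V-1$; we allow $m_i=n$. The \emph{cameras} $\varphi_i\colon\bP(V)\dashrightarrow\bP(W_i)$ combine to a rational map
\[
 \varphi\colon\bP(V)\dashrightarrow\prod_{i=1}^r\bP(W_i),
\]
and the \emph{multiview variety} $X=X(\bs)$ is the closure of its image. Dually, $U\coloneqq V^\vee$ is spanned by the subspaces $U_i\coloneqq s_i^\vee(W_i^\vee)$. For $I\subset[r]\coloneqq\{1,\dots,r\}$ we write $U_I\coloneqq\sum_{i\in I}U_i$ and $|\mm_I|\coloneqq\sum_{i\in I}m_i$, and we abbreviate $|\mm_{[r]}|$ to $|\mm|$.

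Two configurations are \emph{equivalent}, written $\bs\sim\bs'$, if $s_i'\circ g=t_is_i$ for an isomorphism $g\colon V\to V'$ and scalars $t_i\neq0$. The projective reconstruction problem is to describe the set
\[
 \Rec(\bs)\coloneqq\{\bs'\mid X(\bs')=X(\bs)\}/\!\sim
\]
of \emph{reconstructions}. Ito, Miura and Ueda \cite[Theorem 1.1.(1),(2)]{IMU}, following Hartley and Schaffalitzky \cite{HS}, treat a \emph{general} $\bs$ in characteristic zero, with $m_i<n$ and $|\mm|\ge n+1$. They find two reconstructions if $\mm=(1^{n+1})$ and one otherwise. We solve the problem for every $\bs$.

We call $\bs$ \emph{connected} if
\begin{equation}\label{eq:connected}
 \sum_{j=1}^t(\dim U_{I_j}-1)>n
\end{equation}
for every partition of $[r]$ into $t\ge2$ nonempty sets $I_j$. This holds if and only if $X$ is not the product of two complementary projections of itself (Proposition~\ref{pr:product}).

A \emph{pencil} is a two-dimensional subspace of $U$. A \emph{cut} of a connected configuration is a partition $[r]=I\sqcup J$ such that $\ell\coloneqq U_I\cap U_J$ is a pencil. It \emph{splits} $\bs$ into two connected configurations: $\bs^I$ is given by the subspaces $U_i$ ($i\in I$) and $\ell$ of $U_I$, and $\bs^J$ is defined likewise. Each has a new camera with target $\bP(\ell^\vee)$. The inverse operation, \emph{gluing}, takes the fiber product of the two source spaces over $\ell^\vee$ and forgets the new cameras.

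A cut is \emph{proper} if $|\mm_I|,|\mm_J|\ge2$. Two cuts \emph{cross} if each side of one meets each side of the other, and a proper cut is \emph{strong} if it crosses no cut. An \emph{atom} is a connected configuration without strong cuts. Both parts of a proper cut have smaller $|\mm|$, so repeated splitting along strong cuts decomposes any connected configuration into atoms.

Three kinds of connected configurations with all $m_i=1$ play a special role.
\begin{itemize}
\item A \emph{circuit} is one with $r=n+1$. Choose a nonzero alternating form on each $W_i$. The orthogonal complement of $V\subset\bigoplus_iW_i$ is the \emph{Gale dual} $\bs^\perp$, which is the second reconstruction in \cite{HS,IMU}. The circuit is \emph{self-dual} if $\bs^\perp\sim\bs$.
\item A configuration is \emph{graphic} if $U$ has a basis $x_0,\dots,x_n$ such that every $U_i$ is spanned by two basis vectors. The cameras are then the edges of a graph. The composite of $\varphi$ with $(x_0^{-1}:\dots:x_n^{-1})$ again consists of linear projections, and is called the \emph{Cremona transform} of $\bs$.
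\item A \emph{polygon} is a graphic configuration whose graph is a cycle of length $n+1\ge3$. In suitable coordinates $X$ is given by $w_0\cdots w_n=1$, so the sides can be joined head to tail in any cyclic order without changing $X$.
\end{itemize}

\begin{theorem}\label{th:main}
Let $\bs$ be any configuration.
\begin{enumerate}
\item $\Rec(\bs)$ is finite if and only if $\bs$ is connected.
\item If $\bs$ is connected and is decomposed into atoms $\bs^1,\dots,\bs^t$, then gluing is a bijection $\prod_j\Rec(\bs^j)\to\Rec(\bs)$.
\item If $\bs$ is an atom, then the distinct elements of $\Rec(\bs)$ are
\begin{enumerate}
\item the $n!$ cyclic reorderings of $\bs$, if $\bs$ is a polygon;
\item $\bs$ and its Cremona transform, if $\bs$ is graphic with $n\ge2$ and is not a polygon;
\item $\bs$ and $\bs^\perp$, if $\bs$ is a circuit which is neither self-dual nor a polygon;
\item $\bs$ alone, in all other cases.
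\end{enumerate}
\end{enumerate}
\end{theorem}

The infinite sets $\Rec(\bs)$ are described in Proposition~\ref{pr:disconnected}. Theorem~\ref{th:main} has the following sharp numerical consequences.

\begin{corollary}\label{cr:main}
\begin{enumerate}
\item A connected configuration has at most $n!$ reconstructions, and polygons attain this bound.
\item Let $m_1\le\dots\le m_r\le n$. A connected configuration with these dimensions and more than one reconstruction exists if and only if $r\ge3$ and
\[
 m_1+m_2+m_r\le n+1\le|\mm|.
\]
\end{enumerate}
\end{corollary}

Thus finite ambiguity is not confined to $\mm=(1^{n+1})$. For cameras with target $\bP^2$ it first occurs on $\bP^5$. It also occurs in arbitrarily large codimension, since the complete graph on $n+1\ge3$ vertices has two reconstructions.

Several special cases were known beyond the general configurations of \cite{HS,IMU}. For $n=3$ and $\mm=(2^r)$, uniqueness for cameras with distinct centers is proved in \cite{LV}. For circuits, the problem is to classify irreducible matrices with given principal minors. This was done for symmetric matrices by Engel and Schneider \cite{ES}, for matrices without cuts by Loewy \cite{Loewy}, and in general by Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}, using an operation of Al Ahmadieh \cite{AlA}. If both $\bs$ and $\bs'$ are assumed to be graphic, the problem is essentially that of Whitney's $2$-isomorphism theorem \cite{Whitney}. The new content of Theorem~\ref{th:main} is that these two sources account for all finite ambiguity, for arbitrary $\mm$ and in arbitrary codimension. Our decomposition follows the pattern of Cunningham and Edmonds \cite{CE}. We do not address the dominance statement \cite[Theorem 1.1.(3)]{IMU}.

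The classification of reconstructions of a connected configuration also holds over any subfield of $\kk$, in particular for real cameras; see Remark~\ref{rm:fields}.

Section~\ref{sc:diff} translates the problem into the function field of $X$. Sections~\ref{sc:circuit} and~\ref{sc:general} classify pairs of reconstructions with no common proper cut; the second of these is the heart of the paper. Theorem~\ref{th:main} and Corollary~\ref{cr:main} are deduced in Section~\ref{sc:atoms}. Section~\ref{sc:tensor} gives the corresponding result for Grassmann tensors.

\section{Differentials of linear projections}\label{sc:diff}

Let $K$ be the function field of $\bP(V)$ and $\Omega\coloneqq\Omega_{K/\kk}$. Dividing by a nonzero linear form, we regard $U$ as a subspace of $K$. For a $\kk$-subspace $A\subset K$, let $\kk(A)$ be the field generated by the ratios of elements of $A$, and let $D(A)\subset\Omega$ be the $K$-span of the differentials of these ratios.

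Let $\Delta$ be the kernel of the multiplication $K\otimes_\kk K\to K$. The map $u\otimes c\mapsto c\,du$ identifies $\Delta/\Delta^2$ with $\Omega$. Since $K\otimes_\kk K$ is a localization of a polynomial ring over $K$, we also have $\Delta^2/\Delta^3=\Sym^2\Omega$. A basis $1,u_1,\dots,u_n$ of $U$ shows that
\begin{equation}\label{eq:lift}
 \Delta\cap(U\otimes K)\longrightarrow\Omega
\end{equation}
is an isomorphism, and it takes $\Delta\cap(A\otimes K)$ onto $D(A)$ for each $A\subset U$. The same holds for $fU$ with $f\in K^\times$, because $f\otimes f^{-1}\in1+\Delta$. Hence nonzero subspaces $A,B\subset U$ satisfy
\begin{equation}\label{eq:D}
 \dim D(A)=\dim A-1,\qquad D(A)\cap D(B)=D(A\cap B).
\end{equation}
In particular, if $\dim A\ge2$, then $D(A)\subset D(B)$ is equivalent to $A\subset B$. A basis adapted to $A$ and $B$ also gives
\begin{equation}\label{eq:fields}
 \kk(A)\cap\kk(B)=\kk(A\cap B)\quad\text{if }A\cap B\ne0.
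\end{equation}

Put $D_i\coloneqq D(U_i)$ and $D_I\coloneqq\sum_{i\in I}D_i$. Let $K_I$ be the compositum of the fields $\kk(U_i)$ for $i\in I$. The family $(D_i)_{i\in I}$ is \emph{connected} if $D_J\cap D_{I\setminus J}\ne0$ for every nonempty proper subset $J\subset I$. Any family splits into connected components, whose spans are independent.

Part (1) below is a form of Lov\'asz's theorem on Dilworth truncations \cite{Lovasz}. See \cite{Li} for another description of $\dim X$.

\begin{lemma}\label{lm:span}
Let $(U_i)_{i\in I}$ be any family of subspaces of $U$ of dimension at least two.
\begin{enumerate}
\item If $(D_i)_{i\in I}$ is connected, then $D_I=D(U_I)$.
\item If $I$ is finite and $D_I=D(U_I)$, then $K_I=\kk(U_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\partial$ be a $\kk$-derivation of $K$ annihilating $D_I$. There are $\lambda_i\in K$ with $\partial u=\lambda_iu$ for $u\in U_i$. Take a relation $\sum\alpha_i=0$ with $\alpha_i\in D_i$, lift it by \eqref{eq:lift}, and apply $u\otimes c\mapsto c\,d(\partial u)$. The result is $\sum\lambda_i\alpha_i=0$. By iteration, $\sum P(\lambda_i)\alpha_i=0$ for every polynomial $P$ over $K$. So the sum of the $\alpha_i$ over each level set of $\lambda$ vanishes. By connectedness there is only one level set, and therefore $\partial$ annihilates $D(U_I)$.

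(2) The hypothesis says that $\kk(U_I)/K_I$ is finite and separable. The fibers of $(\varphi_i)_{i\in I}$ on $\bP(U_I^\vee)$ are open subsets of linear spaces, so the degree is one.
\end{proof}

Let $\bs_I$ be the configuration given by $U_i\subset U_I$ for $i\in I$. Its multiview variety $X_I$ is a projection of $X$.

\begin{proposition}\label{pr:product}
If $I_1,\dots,I_t$ are the components of $(D_i)_{i\in[r]}$, then $X=\prod_jX_{I_j}$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\bs$ is connected;
\item $t=1$;
\item $X\ne X_I\times X_J$ for every partition $[r]=I\sqcup J$ into nonempty sets.
\end{enumerate}
In this case $\varphi$ is birational onto $X$.
\end{proposition}

\begin{proof}
Lemma~\ref{lm:span} gives
\[
 \dim D_{[r]}\le\dim X\le\sum_j\dim X_{I_j}\le\sum_j(\dim U_{I_j}-1)=\dim D_{[r]}\le n.
\]
This proves the product formula, and shows that \eqref{eq:connected} fails if $t\ge2$. Applied to $\bs_I$, it gives $\dim X_I=\dim D_I$, so (2) and (3) are equivalent. If $t=1$, every partition into two or more sets $J_a$ satisfies
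\[
 \sum_a(\dim U_{J_a}-1)\ge\sum_a\dim D_{J_a}>\dim D_{[r]}=n,
\]
and $\varphi$ is birational by Lemma~\ref{lm:span}.
\end{proof}

\begin{proposition}\label{pr:disconnected}
With this notation, $X(\bs')=X$ if and only if $\bs'_{I_j}$ is a reconstruction of the connected configuration $\bs_{I_j}$ for each $j$, and
\[
 \dim\sum_{j\in S}U'_{I_j}\ge1+\sum_{j\in S}\dim X_{I_j}
\]
for every nonempty $S\subset[t]$. If $t\ge2$, then $\Rec(\bs)$ is infinite.
\end{proposition}

\begin{proof}
The conditions are necessary by the product formula. If they hold, each $I_j$ is connected for $\bs'$, and by \eqref{eq:connected} no union of two or more of them is. So the $I_j$ are the components for $\bs'$, and $X(\bs')=X$.

Suppose $t\ge2$. Fix $i\in I_1$, and choose nonzero $u_j\in U_{I_j}$ with $u_1\in U_i$. The quotient $U'$ of $\bigoplus_jU_{I_j}$ by the relations $u_1=\dots=u_t$ satisfies the conditions. The intersection $U_i'\cap U'_{I_2}$ recovers the arbitrary point $[u_1]\in\bP(W_i^\vee)$, so we obtain infinitely many classes.
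\end{proof}

From here to the end of Section~\ref{sc:atoms}, $\bs$ is connected. A reconstruction $\bs'$ is then connected as well, and $\varphi'^{-1}\circ\varphi$ identifies the function field of $\bP(V')$ with $K$. This embeds $U'$ in $K$, uniquely up to a factor in $K^\times$, so that
\[
 s_i'^{\vee}=f_is_i^\vee,\qquad U_i'=f_iU_i
\]
for some $f_i\in K^\times$. Conversely, suppose that $U'=\sum f_iU_i$ has dimension at most $n+1$. Since $\kk(U')=K$, the dimension equals $n+1$, and $U'$ defines a reconstruction. We call such a subspace a \emph{model}. Everything above applies to a model, with the same $D_i$ and $K_I$.

A model determines $U_i'$ by \eqref{eq:D}. It therefore determines $f_i$ up to a constant, since an element of $K$ which preserves $U_i$ is algebraic over $\kk$. It follows that $\Rec(\bs)$ is the set of models modulo $K^\times$. Put $\eta_i\coloneqq df_i/f_i$.

\begin{lemma}\label{lm:eta}
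\begin{enumerate}
\item If $\sum\alpha_i=0$ with $\alpha_i\in D_i$, then $\sum\alpha_i\eta_i=0$ in $\Sym^2\Omega$.
\item One has $\bs'\sim\bs$ if and only if all the $\eta_i$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tilde\alpha_i\in\Delta\cap(U_i\otimes K)$ be the lift of $\alpha_i$. Its lift to $\Delta\cap(U'\otimes K)$ is $(f_i\otimes f_i^{-1})\tilde\alpha_i$. Both families of lifts sum to zero, so $\sum(f_i\otimes f_i^{-1}-1)\tilde\alpha_i=0$. Reduce this modulo $\Delta^3$.

(2) If $U'=fU$, then all $f_i/f$ are constant. Conversely, if the $\eta_i$ are equal, rescale $U'$ so that $df_i=0$ for all $i$. By \eqref{eq:lift}, the map $u\otimes c\mapsto c(u,du)$ identifies both $U\otimes K$ and $U'\otimes K$ with $K\oplus\Omega$. Since $(f_iu,d(f_iu))=f_i(u,du)$, this is an equivalence between $\bs$ and $\bs'$ over $K$. By the Nullstellensatz there is one over $\kk$.
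\end{proof}

\begin{lemma}\label{lm:cut}
Every partition $[r]=I\sqcup J$ into nonempty sets has $\dim(U_I\cap U_J)\ge2$. If it is a cut with pencil $\ell$, then the following hold.
\begin{enumerate}
\item $D_I=D(U_I)$, $D_J=D(U_J)$ and $D_I\cap D_J=D(\ell)$. Both $\bs^I$ and $\bs^J$ are connected.
\item If it is also a cut of a model $U'$, with pencil $\ell'$, then $\ell'=f\ell$ for some $f\in K^\times$.
\item Gluing is a bijection from $\Rec(\bs^I)\times\Rec(\bs^J)$ onto the set of reconstructions of $\bs$ which have this cut.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $0\ne D_I\cap D_J\subset D(U_I\cap U_J)$.

(1) For a cut this inclusion is an equality. Hence $\dim D_I+\dim D_J=n+1=\dim D(U_I)+\dim D(U_J)$, which gives the other two equalities. For nonempty $S\subset I$, the modular law gives
\[
 D_S\cap(D_{I\setminus S}+D(\ell))=D_S\cap D_{[r]\setminus S}\ne0.
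\]
So $\bs^I$ is connected, and likewise $\bs^J$.

(2) By (1), Lemma~\ref{lm:span} and \eqref{eq:fields}, we have $\kk(\ell)=K_I\cap K_J=\kk(\ell')$. Two generators of a rational function field in one variable differ by a M\"obius transformation, so $\ell'=f\ell$.

(3) Rescale models $A'$ and $B'$ of $\bs^I$ and $\bs^J$ so that both contain $\ell$. Then $\dim(A'+B')\le n+1$, so $U'\coloneqq A'+B'$ is a model and $A'\cap B'=\ell$. By (1) and \eqref{eq:D}, $U_I'=A'$ and $U_J'=B'$. Conversely, if a model $U'$ has the cut, then $U'_I$ and $U'_J$ give reconstructions of $\bs^I$ and $\bs^J$ by (1) and (2). These constructions are mutually inverse.
\end{proof}

\section{Projective reconstruction for circuits}\label{sc:circuit}

\begin{proposition}\label{pr:circuit}
Let $\bs$ be a circuit.
\begin{enumerate}
\item If $\bs$ is self-dual, then it has only one reconstruction. If $n=2$ and $\bs$ is not self-dual, then it is a polygon.
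\item If $\bs$ is a polygon, then its $n!$ cyclic reorderings are inequivalent and exhaust $\Rec(\bs)$.
\item If a reconstruction $\bs'$ has no proper cut in common with $\bs$, then $\bs'\sim\bs$, or $\bs'\sim\bs^\perp$, or both $\bs$ and $\bs'$ are polygons.
\end{enumerate}
\end{proposition}

This is a variant of the main theorem of \cite{CGGR}, and we give a direct proof of the form that we need. The reduction to matrices with nonzero entries goes back to work of Hartfiel and Loewy; see \cite{Loewy,CGGR}. Gallai's decomposition is applied to a related problem on tournaments in \cite{BILT}. The sufficiency of small minors in general coordinates is studied in \cite{ACGGRS}.

We use Rado's theorem \cite{Rado}: finitely many subspaces have linearly independent representatives if any $h$ of them span a space of dimension at least $h$.

Number the cameras $0,\dots,n$, and put $E\coloneqq\{1,\dots,n\}$. Any $n$ of the lines $D_i$ are independent, so $\dim U_I\ge|I|+1$ for each nonempty proper subset $I$. Choose general bases $x_i,y_i$ of the $W_i^\vee$. By Rado's theorem the $x_i$ form a basis of $U$, and they remain a basis when $x_j$ is replaced by $y_i$ for $i\neq j$. Hence
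\[
 y_i=\sum_ja_{ij}x_j,\qquad a_{ij}\ne0\text{ for }i\ne j.
\]
Write $A=(a_{ij})$. For complementary sets $I$ and $J$,
\begin{equation}\label{eq:rank}
 \dim U_I=|I|+\rank A[I,J],\qquad\dim(U_I\cap U_J)=\rank A[I,J]+\rank A[J,I].
\end{equation}
In particular, every matrix with nonzero off-diagonal entries defines a circuit. Equivalence is conjugation by a diagonal matrix, and Gale duality is transposition.

In the coordinates $w_i=y_i/x_i$, the multiaffine polynomial $\det(\diag(w)-A)$ vanishes on the hypersurface $X$. The irreducible equation of $X$ involves every variable, so it is this polynomial. Thus two circuits have the same multiview variety if and only if their matrices have the same principal minors.

We choose the bases to be general for $\bs$ and for any given finite set of reconstructions. We also require that each of the functions
\[
 c_{ij}\coloneqq a_{0i}a_{ij}a_{j0}-a_{i0}a_{ji}a_{0j}
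\]
vanishes at our choice only if it vanishes for all choices. Rescaling the basis vectors preserves these conditions, so we may assume $a_{0i}=a_{i0}=1$ for $i\in E$. The matrix $A'$ of a reconstruction has a unique diagonal conjugate with $a'_{0i}=1$ for $i\in E$, which we use from now on. It satisfies $a'_{ii}=a_{ii}$ for all $i$, and $a'_{i0}=1$ for $i\in E$.

For $S\subset E$, one has
\[
 \det(a_{ij}+t)_{i,j\in S}=(1+ta_{00})\det A[S,S]-t\det A[S\cup0,S\cup0].
\]
Expanding determinants into cycles and using induction on $|S|$, we see that the polynomial
\[
 h_S(t)\coloneqq\sum_{\sigma}\prod_{i\in S}(a_{i\sigma(i)}+t),
\]
where $\sigma$ runs over the cyclic permutations of $S$, equals its counterpart $h'_S(t)$ for $A'$. The case $|S|=2$ shows that $(a'_{ij},a'_{ji})$ is a permutation of $(a_{ij},a_{ji})$. Color a pair $ij$ in $E$ \emph{white} if $a_{ij}=a_{ji}$. Otherwise color it \emph{red} if $a'_{ij}=a_{ij}$, and \emph{blue} if $a'_{ij}=a_{ji}$. The \emph{label} of $(i,j)$ is $\tau(i,j)\coloneqq(a_{ij},a_{ji},a'_{ij},a'_{ji})$.

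\begin{lemma}\label{lm:forcing}
Let $i,j,l\in E$ be distinct. If $jl$ is red or blue, and neither $ij$ nor $il$ has the color of $jl$, then $\tau(i,j)=\tau(i,l)$.
\end{lemma}

\begin{proof}
Transposing $A'$ exchanges red and blue, so assume that $jl$ is blue. For $S=\{i,j,l\}$,
\[
 0=h_S-h'_S=(a_{jl}-a_{lj})\bigl((a_{ij}+t)(a_{li}+t)-(a_{il}+t)(a_{ji}+t)\bigr).
\]
So either the conclusion holds, or both $ij$ and $il$ are white. In the second case $c_{ij}$ vanishes for all choices of bases. Replacing $x_l$ by $x_l-\epsilon y_l$ changes $a_{uv}$ to $a_{uv}+\epsilon a_{ul}a_{lv}$ modulo $\epsilon^2$. The resulting derivative of $c_{ij}$ is $(a_{ij}-a_{il})(a_{jl}-a_{lj})$, and hence $a_{ij}=a_{il}$.
\end{proof}

Suppose that for some $p\ne q$,
\begin{equation}\label{eq:transitive}
 a_{ij}=p,\quad a_{ji}=q\qquad(1\le i<j\le n).
\end{equation}
Then the vectors $z_i\coloneqq x_0+q\sum_{1\le j\le i}x_j+p\sum_{j>i}x_j$ for $0\le i\le n$ form a basis of $U$. We have $U_0=\langle z_n,z_0\rangle$ and $U_i=\langle z_{i-1},z_i\rangle$ for $i\in E$. Thus, for $n\ge2$, condition \eqref{eq:transitive} implies that $\bs$ is a polygon.

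\begin{proof}[Proof of Proposition~\ref{pr:circuit}.(1),(2)]
(1) If $\bs$ is self-dual, then $A$ is symmetric. All pairs are white, so $A'=A$. If $n=2$ and $A$ is not symmetric, then \eqref{eq:transitive} holds.

(2) In a reordered polygon, the head of a side lies on its successor and on no other side. So distinct cyclic orders are inequivalent. Number the sides of $\bs$ consecutively. Every interval in $E$ is a side of a cut, so \eqref{eq:rank} and our normalization give \eqref{eq:transitive} for some $p$ and $q$. These are distinct by (1).

A reconstruction is now determined by the tournament on $E$ in which $i\to j$ means $a'_{ij}=p$. The values of $h_S$ on a cyclic triple and on a transitive triple differ by $(p-q)^2(p+q+2t)$, which is nonzero in every characteristic. So the tournament is transitive, and there are at most $n!$ reconstructions.
\end{proof}

A \emph{module} of a finite graph is a set of vertices such that every other vertex is adjacent to all or none of them. A graph is \emph{prime} if it has at least four vertices and its only nonempty proper modules are singletons. The complement of a prime graph is prime. We use the following facts from \cite{Gallai}; for the last one see also \cite{Seinsche}.
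\begin{enumerate}
\item[(G1)] If a graph has at least two vertices and both it and its complement are connected, then it has a partition into modules with prime quotient graph.
\item[(G2)] Any two edges of a prime graph are joined by a sequence of moves $ij\mapsto il$, where $jl$ is not an edge.
\item[(G3)] A prime graph contains an induced path on four vertices.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pr:circuit}.(3)]
Assume that $A'$ is neither $A$ nor its transpose, so that both red and blue occur. Call $M\subset E$ \emph{homogeneous} if, for each $i\in E\setminus M$, the label $\tau(i,j)$ is independent of $j\in M$. By \eqref{eq:rank}, a homogeneous set with $2\le|M|<n$ gives a common proper cut, so there is no such set. The components of the blue graph and of the red graph are homogeneous by Lemma~\ref{lm:forcing}. Hence both graphs are connected on $E$.

Apply (G1) to the blue graph, and let $T$ consist of one vertex from each module. By Lemma~\ref{lm:forcing} and (G2), the label of one non-blue pair in $T$ determines the labels of all the others, by a rule depending only on the quotient graph. In particular these pairs have the same color. By (G3), two of them are disjoint. So replacing a vertex of $T$ by another vertex of its module leaves one non-blue pair untouched, and therefore changes none of these labels. Thus the label of a non-blue pair joining two modules depends only on the modules. All these pairs are red, since the red graph is connected.

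Now $T$ contains no white pair, so the same argument applies to blue pairs. The modules are therefore homogeneous, hence singletons. It follows that the red and blue graphs on $E$ are complementary and prime. Moreover, $\{a_{ij},a_{ji}\}$ is a fixed set $\{p,q\}$ for red pairs and a fixed set $\{p',q'\}$ for blue pairs.

By (G3), we may number a subset $S=\{1,2,3,4\}$ so that $13,23,24$ are red and $12,14,34$ are blue. By Lemma~\ref{lm:forcing}, we may assume $a_{13}=a_{23}=a_{24}=p$ and $a_{12}=a_{14}=a_{34}=p'$. Summing over the six cyclic permutations gives
\[
 0=h_S-h'_S=(p-q)(p'-q')\bigl((p'+t)(q'+t)-(p+t)(q+t)\bigr).
\]
Hence $\{p',q'\}=\{p,q\}$, and the condition $a_{ij}=p$ defines a tournament on $E$.

Suppose that it has a cyclic triangle. By Lemma~\ref{lm:forcing} the triangle has a single color, say red; the blue case is identical. Fix a vertex $l$ of it, and call a red pair \emph{good} if it forms a cyclic red triangle with $l$. Let $ij$ be good, $ij'$ red, and $jj'$ blue. Then $j'\ne l$ and $a_{ij'}=a_{ij}\ne a_{il}$. By Lemma~\ref{lm:forcing}, the pair $lj'$ is red and $a_{lj'}=a_{lj}$. So $ij'$ is good. By (G2) all red pairs are good, which is absurd for those containing $l$.

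The tournament is therefore transitive, so $\bs$ is a polygon by \eqref{eq:transitive}. The same argument applies to $A'$.
\end{proof}

\section{Projective reconstruction in the absence of a common cut}\label{sc:general}

\begin{proposition}\label{pr:general}
Let $\bs$ be connected, and let $\bs'\not\sim\bs$ be a reconstruction with no proper cut in common with $\bs$. Then either $\bs$ is a circuit, or $\bs$ is graphic and $\bs'$ is equivalent to its Cremona transform.
\end{proposition}

The idea is to use all pencils shared by the two reconstructions, whether or not they belong to a camera. Let $U'$ be a model of $\bs'$, and let $\cL$ be the set of pencils $e\subset U$ such that $e'\coloneqq f_ee\subset U'$ for some $f_e\in K^\times$. Put $D_e\coloneqq D(e)$ and $\eta_e\coloneqq df_e/f_e$. For $S\subset\cL$, the symbols $U_S$, $U'_S$ and $D_S$ denote the corresponding sums. Any finite subset of $\cL$ can be added to the cameras, so Lemma~\ref{lm:eta}.(1) applies to all relations among the $D_e$.

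The distinct lines $D_e\subset\Omega$ make $\cL$ a matroid of rank $n$, possibly infinite. It contains all pencils in each $U_i$. These form a connected subset, because two pencils with a common nonzero vector lie in a dependent triple. Since $\bs$ is connected, so is $\cL$.

A minimal dependent set $C\subset\cL$, that is, a circuit of the matroid, defines a circuit $\bs_C$ in the sense of Section~\ref{sc:intro}. By Lemma~\ref{lm:span}, the space $U'_C$ gives a reconstruction $\bs'_C$ of it. Call $S\subset\cL$ \emph{tight} if $D_S=D(U_S)=D(U'_S)$. Connected sets are tight. The next lemma is akin to the series reductions of Dress and Lov\'asz \cite{DL}.

\begin{lemma}\label{lm:theta}
\begin{enumerate}
\item If two circuits $C_1,C_2\subset\cL$ intersect and their union has a two-dimensional space of relations, then $C_1\cap C_2$ is tight.
\item Let $S_1,S_2,S_3\subset\cL$ be disjoint and nonempty. Suppose that the union of any two is a circuit, and that the union of all three has a two-dimensional space of relations. Then $D_{S_1}\cap D_{S_2}=D_e$ for some $e\in\cL$.
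\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $S\coloneqq C_1\cap C_2$. A dimension count gives $D_{C_1}\cap D_{C_2}=D_S$. Hence
\[
 D_S\subset D(U_S)\subset D(U_{C_1})\cap D(U_{C_2})=D_S,
\]
and likewise for $U'$.

(2) The sets $S_1$ and $S_2$ are tight by (1). So they form a common cut of the circuit $S_1\cup S_2$ and its reconstruction. Its pencil lies in $\cL$ by Lemma~\ref{lm:cut}.(2).
\end{proof}

By Lemma~\ref{lm:eta}.(2), $\eta$ is not constant on $\cL$. Any two elements of a connected matroid lie in a circuit, so we can choose a circuit $C$ of least size on which $\eta$ is not constant. Then $|C|\ge3$ and $\bs'_C\not\sim\bs_C$.

\begin{lemma}\label{lm:primitive}
No subset $S\subset C$ with $2\le|S|\le|C|-2$ is tight.
\end{lemma}

\begin{proof}
Suppose that $\bs_C$ and $\bs'_C$ have a common proper cut $I\sqcup J$. Its pencil $\ell$ lies in $\cL$, and $I\cup\{\ell\}$ and $J\cup\{\ell\}$ are smaller circuits. Then $\eta$ is constant on both, hence on $C$, a contradiction.

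By Proposition~\ref{pr:circuit}.(3), the two circuits are therefore Gale dual or are both polygons. A tight set $S$ as in the statement has $\dim U_S=\dim U'_S=|S|+1$. In the first case it gives a common proper cut by \eqref{eq:rank}. In the second case it is an arc of both polygons, and again gives a common proper cut.
\end{proof}

We now define a connected subset $G\subset\cL$. If $|C|\ge4$, put $G\coloneqq C$. If $|C|=3$, then $\bs_C$ is a triangle with exactly two reconstructions by Proposition~\ref{pr:circuit}, so $\bs'_C$ is its Cremona transform. After rescaling $U'$, there are then linearly independent $x_1,\dots,x_d\in U$ with $d\ge3$ and $x_a^{-1}\in U'$ for all $a$. Take $d$ as large as possible, and let $G$ be the complete graph consisting of the pencils $e_{ab}\coloneqq\langle x_a,x_b\rangle$. With $\theta_a\coloneqq dx_a/x_a$, we have
\begin{equation}\label{eq:graph}
 D_{e_{ab}}=K(\theta_a-\theta_b),\qquad f_{e_{ab}}=(x_ax_b)^{-1},\qquad\eta_{e_{ab}}=-\theta_a-\theta_b.
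\end{equation}

Let $\cL/G$ be the matroid on $\cL\setminus G$ represented in $\Omega/D_G$. We call its circuits \emph{ears}. An ear $P$ gives an element
\[
 \gamma_P=\sum_{e\in P}\alpha_e\in D_G,\qquad0\ne\alpha_e\in D_e,
\]
which is unique up to a scalar.

\begin{lemma}\label{lm:ear}
If $\gamma_P\ne0$, then $K\gamma_P=D_g$ for some $g\in G$.
\end{lemma}

\begin{proof}
Put $\gamma\coloneqq\gamma_P$. The set $P$ is independent and $D_P\cap D_G=K\gamma$. Write $\gamma=\sum_{g\in G}\beta_g$ with $\beta_g\in D_g$, and fix $g_0\in G$. Since $\kk(U'_G)=\kk(U_G)$, we have $f_g/f_{g_0}\in\kk(U_G)$, and so $\eta_g-\eta_{g_0}\in D_G$. Lemma~\ref{lm:eta}.(1) gives
\[
 \sum_{g\in G}\beta_g(\eta_g-\eta_{g_0})=\sum_{e\in P}\alpha_e(\eta_e-\eta_{g_0}).
\]
The left side lies in $\Sym^2D_G$. The right side vanishes in $\Sym^2(\Omega/D_P)$, which contains $\Sym^2(D_G/K\gamma)$. Hence
\begin{equation}\label{eq:eigen}
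 \sum_{g\in G}\beta_g\eta_g=\gamma\omega\quad\text{for some }\omega\in\eta_{g_0}+D_G.
\end{equation}

Suppose first that $G=C$ with $|C|\ge4$. Let $\sum_{g\in C}\alpha_g=0$ be its relation, and write $\beta_g=t_g\alpha_g$. The function $t$ is not constant. For each level set $L$ of $t$, the set $P\cup(C\setminus L)$ is a circuit, so $C\setminus L$ is tight by Lemma~\ref{lm:theta}.(1). By Lemma~\ref{lm:primitive}, $|L|$ is $1$ or $|C|-1$. If the latter occurs, we are done.

Otherwise the $t_g$ are distinct. The elements $\epsilon_g\coloneqq\eta_g-\omega$ of $D_G$ satisfy
\[
 \sum\alpha_g\epsilon_g=\sum t_g\alpha_g\epsilon_g=0.
\]
For $g\ne h$, let $\xi_{gh}$ be the functional on $D_G$ with values $1$ on $\alpha_g$, $-1$ on $\alpha_h$, and $0$ on the other terms of the relation. Evaluating both equations at $\xi_{gh}$ gives $\xi_{gh}(\epsilon_g)=0$, since $t_g\ne t_h$. For fixed $g$ these functionals span $D_G^\vee$. So every $\epsilon_g$ is zero, contrary to the choice of $C$.

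Suppose next that $G$ is a complete graph. Write $\gamma=\sum c_a\theta_a$ with $\sum c_a=0$. By \eqref{eq:graph}, equation \eqref{eq:eigen} reads $-\sum c_a\theta_a^2=\gamma\omega$. The differences $\theta_a-\theta_1$ for $a>1$ are independent, so
\[
 \sum c_a\xi_a=0\ \Longrightarrow\ \sum c_a\xi_a^2=0\qquad(\xi\in K^d);
\]
note that this implication is unchanged when a constant is added to all the $\xi_a$. Taking $\xi_a=c_b$, $\xi_b=-c_a$ and the other entries zero gives $c_ac_b(c_a+c_b)=0$ for all $a\ne b$. If exactly two coefficients are nonzero, we are done.

Otherwise the characteristic is two and the nonzero coefficients are equal. Their number is even, say they are $c_1,\dots,c_{2h}$ with $h\ge2$. Consider the matchings $M=\{e_{12},e_{34},\dots,e_{2h-1,2h}\}$ and $N=\{e_{23},e_{45},\dots,e_{2h,1}\}$. Lemma~\ref{lm:theta}.(1) applies to the circuits $P\cup M$ and $M\cup N$, and shows that $M$ is tight. This contradicts $\dim U_M=2h>h+1$.
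\end{proof}

In particular $\cL/G$ has no loops. To compare different ears we use Tutte's path theorem \cite[(5.1)]{Tutte} (see also \cite[Theorem 1.8]{BJL}) in the following special case. \emph{Consider a finite connected family of vectors and a subspace $R_0$ of its space of relations. Any two circuits whose relations lie outside $R_0$ are joined by a sequence of such circuits, in which consecutive terms intersect and their union has a two-dimensional space of relations.}

\begin{lemma}\label{lm:bridge}
If $Q$ is a connected component of $\cL/G$, then $D_Q\cap D_{\cL\setminus Q}=D_g$ for some $g\in G$.
\end{lemma}

\begin{proof}
This intersection equals $D_Q\cap D_G$, so it is spanned by the $\gamma_P$ for ears $P\subset Q$. It is nonzero since $\cL$ is connected. By Lemma~\ref{lm:ear}, it suffices to rule out ears $P,P'\subset Q$ for which $\gamma_P$ and $\gamma_{P'}$ are independent.

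Suppose that they exist. Apply Tutte's theorem to a finite connected subset of $Q$ containing both. Here the relations are taken modulo $D_G$, and $R_0$ consists of those which already hold in $\Omega$. Passing to two consecutive terms, we may assume that $P\cap P'\ne\emptyset$ and that the space $R$ of relations modulo $D_G$ on $Z\coloneqq P\cup P'$ is two-dimensional. The summation map $R\to D_G$ is injective, so $Z$ is independent in $\cL$.

Each element of $Z$ defines a line in $R$, on which its coefficient vanishes. Group the elements into classes $Z_1,\dots,Z_h$ according to this line. The ears in $Z$ are the sets $Z\setminus Z_a$, and $h\ge3$ because two of them intersect. By Lemma~\ref{lm:ear}, they give $h$ distinct elements of $G$ of total rank two. So $G$ is a complete graph, $h=3$, and these elements form a triangle. Number its vertices $x_1,x_2,x_3$ so that the ear $Z_a\cup Z_b$ corresponds to $e_{ab}$.

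The elements of $R$ with sums $\theta_1-\theta_2$, $\theta_2-\theta_3$ and $\theta_3-\theta_1$ add up to zero. Taking their partial sums over the classes, we obtain $\zeta_a\in D_{Z_a}$ with
\[
 \zeta_a-\zeta_b=\theta_a-\theta_b.
\]
The $\zeta_a$ are independent. None lies in $D_G$, since $Z_a$ is a proper subset of an ear. Lemma~\ref{lm:theta}.(2), applied to $Z_1$, $Z_2\cup\{e_{12}\}$ and $Z_3\cup\{e_{13}\}$, gives $e_1\in\cL$ with $D_{e_1}=K\zeta_1$. In the same way we obtain $e_2$ and $e_3$.

Each triple $\{e_a,e_b,e_{ab}\}$ is a circuit, so it spans a three-dimensional subspace $\Pi_{ab}\subset U$. By \eqref{eq:D} we have $\Pi_{12}\cap\Pi_{13}=e_1$, and so $x_1\in e_1$. Similarly $x_2\in e_2$. Neither pencil lies in $U_G$, and they meet because both lie in $\Pi_{12}$. Hence
\[
 e_a=\langle x_0,x_a\rangle\quad(a=1,2)\qquad\text{for some }x_0\in U\setminus U_G.
\]
The same reasoning in $U'$ gives $e'_a=\langle x_0',x_a^{-1}\rangle$ for some $x_0'\in U'$. Since $\kk(e_a')=\kk(e_a)$, the product
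\[
 x_0x_0'=(x_0/x_a)(x_0'x_a)
\]
lies in $\kk(e_1)\cap\kk(e_2)=\kk$. Thus $x_0^{-1}\in U'$, contradicting the maximality of $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:general}]
Suppose $\cL\ne G$, and take $Q$ and $g$ as in Lemma~\ref{lm:bridge}. The sets $\cL_1\coloneqq Q\cup\{g\}$ and $\cL_2\coloneqq\cL\setminus Q$ have rank at least two, and their spans meet in $D_g$. They are connected by the argument in Lemma~\ref{lm:cut}.(1), hence tight. Therefore $U_{\cL_1}$ and $U_{\cL_2}$ are proper subspaces of $U$ which meet in $g$, and similarly in $U'$.

Every pencil in $U_i$ lies in one of these two subspaces, and hence so does $U_i$. By \eqref{eq:D}, $U_i\subset U_{\cL_j}$ if and only if $U_i'\subset U'_{\cL_j}$. So $I\coloneqq\{i\mid U_i\subset U_{\cL_1}\}$ and its complement $J$ form a common cut. Lemma~\ref{lm:cut}.(1) and a dimension count give $D_I=D_{\cL_1}$ and $D_J=D_{\cL_2}$. Thus the cut is proper, a contradiction.

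Hence $\cL=G$ is finite, so all $m_i=1$ and all $U_i$ belong to $G$. If $G$ is a complete graph, then $\bs$ is graphic and $U'=\langle x_1^{-1},\dots,x_d^{-1}\rangle$, as required. If $G=C$ with $|C|\ge4$, then every element of $C$ occurs among the $U_i$ by connectedness. None occurs twice, since $U_i=U_j$ would make $\{i,j\}$ a side of a common proper cut. So $\bs$ is a circuit.
\end{proof}

\section{Decomposition into atoms}\label{sc:atoms}

In this section we identify a cut with either of its sides. The function
\[
 \lambda(I)\coloneqq\dim(U_I\cap U_{[r]\setminus I})=\dim U_I+\dim U_{[r]\setminus I}-(n+1)
\]
is symmetric and submodular, and it is at least two on nonempty proper subsets. Consequently, if two cuts intersect and their union is not $[r]$, then their intersection is a cut.

\begin{lemma}\label{lm:strong}
A strong cut $H$ of $\bs$ is a cut of every reconstruction $\bs'$.
\end{lemma}

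\begin{proof}
We use induction on $|\mm|$. Suppose that $\bs$ and $\bs'$ have a common proper cut $I$. It does not cross $H$, so after taking complements we may assume $H\subset I$. We may also assume $H\ne I$. By the modular law, $\lambda(S)$ for $S\subset I$ is the same in $\bs$ and in $\bs^I$, and likewise for $\bs'$. Hence $H$ is a strong cut of $\bs^I$. By Lemma~\ref{lm:cut} and induction it is a cut of $(\bs')^I$, and so of $\bs'$.

Otherwise Propositions~\ref{pr:general} and~\ref{pr:circuit} apply. A polygon has no strong cut, since each proper cut is an arc and is crossed by its shift. So $\bs'$ is equivalent to $\bs$, to its Gale dual, or to its Cremona transform. All of these have the same cuts as $\bs$.
\end{proof}

\begin{lemma}\label{lm:atom}
If an atom has a proper cut, then $n=1$, or it is a polygon, or it is a self-dual circuit.
\end{lemma}

\begin{proof}
Every proper cut is crossed, and a singleton crosses nothing. So the proper cuts are exactly the cuts with at least two elements on each side, and $r\ge4$. Let $\Gamma$ be the graph on $[r]$ whose edges are the two-element cuts.

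We claim that if $Y_1$, $Y_2$ and $Y=Y_1\sqcup Y_2$ are cuts, then an edge joins $Y_1$ to $Y_2$. This is clear if $|Y|=2$. Otherwise, say $|Y_1|\ge2$. Choose a cut $Z$ which crosses $Y_1$ and meets $Y_2$. If $Z\cup Y=[r]$, then the complement of $Z$ lies in $Y$ and also meets $Y_2$, and we use it instead. Now $Z\cap Y_1$, $Z\cap Y_2$ and $Z\cap Y\subsetneq Y$ are cuts, and the claim follows by induction on $|Y|$.

Each proper cut is divided into two smaller cuts by a cut crossing it. By induction, each proper cut induces a connected subgraph of $\Gamma$, and each singleton is a cut. A singleton cut is not proper, so all $m_i=1$. Two crossing cuts show that $\Gamma$ is connected. It has no leaf: if $i$ were a leaf with neighbor $j$, and $jl$ were another edge, then $i$ would be isolated in the proper cut $[r]\setminus\{j,l\}$.

For an edge $ij$, let $\ell_{ij}$ be the pencil of the cut. Since $\bs^{\{i,j\}}$ is connected, the pencils $U_i,U_j,\ell_{ij}$ are either equal, or distinct and contained in a three-dimensional space. In the first case any adjacent edge $jl$ has $\ell_{jl}=U_j$, and so $U_l=U_j$. All the pencils then coincide, and $n=1$.

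Assume that the second case holds for all edges. A relation $\sum\alpha_l=0$ has $\alpha_i+\alpha_j\in D(\ell_{ij})$ for each edge $ij$, so $\alpha_i=0$ if and only if $\alpha_j=0$. Thus every nonzero relation has full support, and $\bs$ is a circuit. Put $p_{ij}\coloneqq U_i\cap U_j$, a point of $\bP(U)$. For adjacent edges $ij$ and $jl$ we have
\begin{equation}\label{eq:points}
 p_{ij}=\ell_{jl}\cap U_j.
\end{equation}
If adjacent edges always have distinct points, then \eqref{eq:points} excludes vertices of degree at least three. So $\Gamma$ is a cycle, its $n+1$ points span $U$, and $\bs$ is a polygon.

If instead $p_{ij}=p_{jl}$, then this point lies on $\ell_{jl}$. By \eqref{eq:points}, it is the point of every edge adjacent to $jl$. Continuing along $\Gamma$, we find that all the pencils contain a common nonzero vector $x$. Since $\bs$ is a circuit, we can write $U_i=\langle x,y_i\rangle$ with $\sum y_i=0$. Then $\sum x\wedge y_i=0$. So $V$ is an isotropic subspace of half the dimension of $\bigoplus W_i$, and $\bs$ is self-dual.
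\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (2) follows from Lemmas~\ref{lm:cut}.(3) and~\ref{lm:strong} by induction on the number of splittings.

For (3), consider first a connected graphic configuration with $n\ge2$. Its graph is connected, and each vertex has two distinct neighbors. The vertices are thus the one-dimensional intersections $U_i\cap U_j$, so the Cremona transform is well defined up to equivalence. It is not equivalent to $\bs$, because $\varphi$ is birational and the standard Cremona transformation is not linear. If such a configuration is a circuit, then it is a polygon. So the cases in (3) are disjoint, and the reconstructions listed there are distinct.

It remains to see that there are no others. If $n=1$, this holds because birational maps of $\bP^1$ are linear. If the atom has no proper cut, it follows from Propositions~\ref{pr:general} and~\ref{pr:circuit}. If it has one, it follows from Lemma~\ref{lm:atom} and Proposition~\ref{pr:circuit}.(1),(2).

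Part (1) follows from (2), (3) and Proposition~\ref{pr:disconnected}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:main}]
If a cut has parts on $\bP^{n_I}$ and $\bP^{n_J}$, then $n=n_I+n_J-1$. Part (1) follows by induction, since $n_I!\,n_J!\le n!$.

For (2), let $\mu$ denote the sum of the two smallest entries and the largest entry of $\mm$. An atom with more than one reconstruction has at least three cameras and $\mu=3\le n+1$. Passing from $\bs^I$ to $\bs$ increases the dimension by $n_J-1$, and replaces an entry $1$ by one or more entries which are at most $n_J$. Replacing it by the largest of these increases $\mu$ by at most $n_J-1$, and inserting the others does not increase $\mu$. So $r\ge3$ and $\mu\le n+1$ are necessary. The inequality $n+1\le|\mm|$ is \eqref{eq:connected} for the partition into singletons.

For the converse we make two observations. First, a general configuration with $m_i\le n<|\mm|$ has $\dim U_I=\min(n+1,|\mm_I|+|I|)$, so it satisfies \eqref{eq:connected}. Second, gluing two connected configurations, each with at least two cameras, gives a connected one. Indeed, a decomposition $\Omega=D_S\oplus D_{[r]\setminus S}$ induces decompositions of $D_I$ and $D_J$. Their intersection $D(\ell)$ then lies in one summand, and connectedness of the two parts forces the other summand to vanish.

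Now put $n'\coloneqq n+1-m_1-m_2$, so that $m_r\le n'\le m_3+\dots+m_r$. Take general configurations of type $(m_1,1)$ on $\bP^{m_1}$, of type $(m_2,1)$ on $\bP^{m_2}$, and of type $(m_3,\dots,m_r,1)$ on $\bP^{n'}$. Glue them along their last cameras to the three sides of a triangle. The result is connected and has the required dimensions. It has at least two reconstructions by Lemma~\ref{lm:cut}.(3).
\end{proof}

\begin{remark}
Let $\bs$ be general with $m_i<n<|\mm|$. If $r=2$, its reconstruction is unique by Corollary~\ref{cr:main}. If $r\ge3$, the formula for $\dim U_I$ above shows that $\bs$ has no proper cut, and that it is graphic only for $n=2$ and $\mm=(1^3)$. A general circuit with $n\ge2$ is not self-dual. So Theorem~\ref{th:main} recovers \cite[Theorem 1.1.(1),(2)]{IMU} in every characteristic.
\end{remark}

\begin{remark}\label{rm:fields}
Suppose that a connected configuration is defined over a subfield $\kk_0\subset\kk$. The pencils of cuts, the Gale duals, and the vertices of graphic atoms with $n\ge2$ are obtained by linear algebra over $\kk_0$. Hence every reconstruction is defined over $\kk_0$. Moreover, for equivalent connected configurations the linear equations $s_i'g=t_is_i$ in $(g,t)$ have a one-dimensional space of solutions. Indeed, for $\bs'=\bs$ the sums $U_I$ over distinct level sets of $t$ would be independent. So equivalence over $\kk$ implies equivalence over $\kk_0$.
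\end{remark}

\section{Grassmann tensors of arbitrary configurations}\label{sc:tensor}

Let $\bs$ again be arbitrary. Fix integers $1\le\alpha_i\le m_i$ with sum $n+1$, and put $\alpha(I)\coloneqq\sum_{i\in I}\alpha_i$. The \emph{Grassmann tensor} of \cite{HS} is the exterior product map
\[
 T\colon\bigotimes_{i=1}^r\bigwedge^{\alpha_i}W_i^\vee\longrightarrow\bigwedge^{n+1}U\cong\kk,
\]
considered up to a nonzero scalar. Osserman and Trager \cite{OT} characterize when a multigraded Chow form determines a variety. The next theorem combines their criterion, which we verify directly in our setting, with Theorem~\ref{th:main}.

\begin{theorem}\label{th:tensor}
Assume $T\ne0$. If
\begin{equation}\label{eq:OT}
 \dim U_I>\alpha(I)\quad\text{for every nonempty }I\subsetneq[r],
\end{equation}
then $\bs$ is connected, and the classes of configurations with Grassmann tensor $T$ are exactly those described in Theorem~\ref{th:main}. Otherwise there are infinitely many such classes.
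\end{theorem}

\begin{proof}
Assume \eqref{eq:OT}, which implies \eqref{eq:connected}. By Lemma~\ref{lm:span} applied to the components of $I$, condition \eqref{eq:OT} is equivalent to $\dim X_I=\dim D_I\ge\alpha(I)$ for all $I\subsetneq[r]$. So it holds for every reconstruction.

Regard $T$ as a multilinear form on the product $\mathbb G$ of the Grassmannians of $\alpha_i$-dimensional subspaces $\Lambda_i\subset W_i^\vee$. Let $Y$ be the variety of pairs $([v],\Lambda)$ such that each $s_i(v)$ is nonzero and is annihilated by $\Lambda_i$. It is irreducible of dimension $\dim\mathbb G-1$. By Rado's theorem, at a general point of $Y$ the kernel of $\bigoplus\Lambda_i\to U$ is spanned by one vector $(\xi_i)$ with all $\xi_i\ne0$. Hence $\Lambda$ determines $[v]$, and the differential of $T$ at $\Lambda$ is a nonzero multiple of $(\xi_i\otimes s_i(v))_i$.

The closure of the image of $Y$ is thus a prime divisor of positive degree in every factor of $\mathbb G$. Since $T$ is multilinear, it is the whole divisor of $T$. So $X$ determines $T$. Conversely, the differential of $T$ recovers a general point $\varphi(v)$ of $X$. A configuration violating \eqref{eq:OT} for some $I$ has a tensor which is zero or factors according to $I$ and its complement, so it cannot have tensor $T$. This proves the first assertion.

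Now suppose that \eqref{eq:OT} fails for $I$, and let $J$ be its complement. Since $T\ne0$, we have $a\coloneqq\dim U_I=\alpha(I)$. Adding maps $W_j^\vee\to U_I$ to $s_j^\vee$ for $j\in J$ does not change $T$, and gives a family of configurations of dimension at least $a(\alpha(J)+|J|)$. In an equivalence between two members, the scalars $t_i$ determine the induced maps on $U_I$ and $U/U_I$, and they take at most $a/2$ distinct values on $I$. Allowing for a common scalar, each class meets the family in dimension at most
\[
 a\,\alpha(J)+a/2+|J|-1<a(\alpha(J)+|J|).
\]
Hence there are infinitely many classes.
\end{proof}

\end{document}
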